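\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemme}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Rmq}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\dv}{div}
\def\d{\partial}
\def\ddj{\dot\Delta_j}

\begin{document}
\title[Blow-up for the non-isentropic Euler system with damping]{Small data blow-up for the non-isentropic Euler system with damping, and the threshold for global existence in the critical regularity setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q31; 35B44; 35L60; 76N10}
\keywords{Partially dissipative systems, critical regularity, blow-up, Rayleigh--Taylor instability}

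\begin{abstract}
We consider the compressible Euler system with friction in dimension $d\ge2$, for a gas whose density depends on the entropy. In the plane, we construct solutions that blow up in finite time although their data are arbitrarily small in the critical Besov space $\B^2_{2,1}$, however strong the friction. The singularity is not a shock: the solution remains H\"older continuous, and the pressure gradient and the divergence of the velocity remain small.

In every dimension $d\ge 2$, we identify the responsible quantity. It is the product of the $\dot\B^{d/2-1}_{2,1}$ norm of the initial pressure and the $\dot\B^{d/2+1}_{2,1}$ norm of the initial entropy. Near equilibrium, solutions are global if this product is below a constant, and may blow up if it is allowed to reach a larger constant. Neither constant depends on the friction.
\end{abstract}

\maketitle

\section*{Introduction}

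Many models of continuum physics are systems of balance laws
$$\d_tw+\sum_{j=1}^d\d_jF_j(w)=Q(w)$$
in which the source term damps only some of the unknowns. A basic question is whether this is enough to keep small perturbations of a constant state regular for all time. The answer is positive if there is a dissipative entropy and if the condition (SK) of Shizuta and Kawashima \cite{SK} holds, see Yong \cite{Yong} and Beauchard and Zuazua \cite{BZ}. The model case is the isentropic Euler system with friction, studied by Wang and Yang \cite{WY} and by Sideris, Thomases and Wang \cite{STW}.

Xu and Kawashima \cite{XK} lowered the regularity in this theory to the critical space $\B^{d/2+1}_{2,1}$. Crin-Barat and Danchin then introduced hybrid Besov spaces, first on the line \cite{CBD1} and next in higher dimension \cite{CBD2,CBD3}. For the isentropic Euler system, they only need the low frequencies to be small in $\dot\B^{d/p}_{p,1}$, and they allow high frequencies of size proportional to the friction coefficient.

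Condition (SK) fails when the flow carries a quantity that is merely transported. The main example is the full Euler system with damping:
\begin{equation}\label{eq:Euler}
\left\{\begin{aligned}
&\d_t\rho+\dv(\rho u)=0,\\
&\d_t(\rho u)+\dv(\rho u\otimes u)+\nabla p+\lambda\rho u=0,\\
&\d_ts+u\cdot\nabla s=0,\qquad\qquad 1/\rho=V(p,s).
\end{aligned}\right.
\end{equation}
Here $\lambda>0$ is the friction coefficient and $s$ is the entropy. If $s$ is read as a mass fraction, \eqref{eq:Euler} is the damped Kapila model for two-phase flows.

The undamped field is linearly degenerate and all the components of the velocity are damped, so one may expect the isentropic theory to carry over. Several results go in that direction. Small solutions were shown to be global by Hsiao and Serre \cite{HS} for $d=1$, and by Wu, Tan and Huang \cite{WTH} for $d=3$. Qu and Wang \cite{QW} treated a class of systems containing \eqref{eq:Euler} for $d\ge2$, under decay assumptions on the data. Closest to the present paper, Burtea, Crin-Barat and Tan \cite{BCT} proved global existence for the Kapila model with data small in $\dot\B^{d/2-1}_{2,1}\cap\dot\B^{d/2+1}_{2,1}$. They pointed out that they could not handle low frequencies in $\dot\B^{d/2}_{2,1}$, nor track the coefficients by rescaling. In the plane, their space does not even contain $\B^2_{2,1}$.

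\smallbreak
We show that these restrictions reflect an actual singularity. For $d=2$, System \eqref{eq:Euler} has solutions that blow up from data arbitrarily small in $\B^2_{2,1}$. For all $d\ge2$, the low frequency space of \cite{BCT} cannot be enlarged, even by changing its third index, and increasing $\lambda$ does not remove the blow-up. We also prove a global existence theorem that matches the examples up to a constant factor. To our knowledge, small data blow-up had not been obtained before for the Euler system with constant friction at a regularity for which it is locally well-posed.

The mechanism is the following. A weak and slowly decaying pressure disturbance pushes the gas through the porous medium over a long distance. Meanwhile, the pressure gradient acts as a gravity, and entropy variations are subject to the Rayleigh--Taylor instability. We use this instability to compress the gas near one particle. The compression steepens the entropy, which speeds up the instability at smaller scales, and so on.

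The idea of building a singularity from layers at separated scales comes from incompressible fluids: see Elgindi \cite{El}, C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}, and, for buoyancy driven growth, \cite{EP,CM,CLM}. Blow-up from smooth data has recently been announced for the incompressible Euler equations \cite{OA}, their inhomogeneous version \cite{IE} and the incompressible porous media equation \cite{Zheng,Dai}. As in \cite{OA,Zheng}, our layers are present at time zero and their amplitudes are fixed by a condition at a later time. None of these results is used below. Since we work at critical regularity, we can take layers that are individually weak and as far apart in scale as we like. Their cumulative effect is then described by an ordinary differential equation in a Banach space, in which compressibility no longer appears. The price is that our initial entropy is $C^1$ but not smooth.

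\smallbreak
The paper is organized as follows. The results are stated in Section \ref{s:main}. In Section \ref{s:toy}, we study the differential equation just mentioned, which serves as a toy model. In Section \ref{s:blow}, we show that solutions of \eqref{eq:Euler} can follow this model, and we prove blow-up. Section \ref{s:global} contains the proof of global existence. Classical estimates are collected in the Appendix.

\section{Main results}\label{s:main}

We begin with some notation. Let $(\ddj)_{j\in\mathbb Z}$ be a homogeneous Littlewood--Paley decomposition on $\R^d$. As in \cite{BCD}, we set
$$\|z\|_{\dot\B^\gamma_{2,q}}\triangleq\bigl\|2^{j\gamma}\|\ddj z\|_{L^2}\bigr\|_{\ell^q(\mathbb Z)}\quad\hbox{and}\quad \|z\|_\gamma\triangleq\|z\|_{\dot\B^\gamma_{2,1}}.$$
For $\gamma>0$, the nonhomogeneous space is $\B^\gamma_{2,1}=L^2\cap\dot\B^\gamma_{2,1}$. We write $x=(x',x_d)$, and $a\simeq b$ if $a\lesssim b\lesssim a$.

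We translate $p$ and $s$ so that the equilibrium is $(p,u,s)=0$. The function $V$ is smooth near $(0,0)$, with $V>0$ and $V_p<0$. With $K\triangleq-V/V_p$, System \eqref{eq:Euler} reads as follows for $U=(p,u,s)$:
$$\left\{\begin{aligned}
&\d_tp+u\cdot\nabla p+K(p,s)\dv u=0,\\
&\d_tu+u\cdot\nabla u+V(p,s)\nabla p+\lambda u=0,\\
&\d_ts+u\cdot\nabla s=0.
\end{aligned}\right.\leqno(E_\lambda)$$
For the blow-up results, we assume that $V_s(0,0)\neq0$. This holds for ideal gases, and for the Kapila model when the two phases have different densities. After a change of units,
\begin{equation}\label{eq:norm}
K(0,0)=V(0,0)=V_s(0,0)=1.
\end{equation}
All the solutions that we construct stay uniformly close to $0$. We may thus extend $K$ and $V$ to smooth positive functions on $\R^2$ that are constant outside a compact set. Note that $U$ solves $(E_\lambda)$ if and only if
\begin{equation}\label{eq:scaling}
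U(t,x)=\tilde U(\lambda t,\lambda x)\quad\hbox{with $\tilde U$ a solution of $(E_1)$.}
\end{equation}

System $(E_\lambda)$ is symmetrizable, so the classical local theory applies (see \cite{Majda}, \cite[Chap.~4]{BCD} and \cite{XK}). Any $U_0\in\B^{d/2+1}_{2,1}$ generates a unique maximal solution
$$U\in C([0,T^*);\B^{\frac d2+1}_{2,1})\cap C^1([0,T^*);\B^{\frac d2}_{2,1}).$$
This solution belongs to $C^\infty([0,T^*);H^\infty)$ if $U_0\in H^\infty$, and
\begin{equation}\label{eq:crit}
T^*<\infty\ \Longrightarrow\ \int_0^{T^*}\|\nabla U\|_{L^\infty}\,dt=\infty.
\end{equation}

Our main result is the following.

\begin{Thm}\label{Thm:blow}
Let $d\ge2$ and assume \eqref{eq:norm}. There is a constant $C_0$, depending only on $d$, such that the following holds for all $D>0$, $\varepsilon>0$ and $q\in(1,\infty]$. There exists a Schwartz function $p_0$, with Fourier transform supported in the unit ball and
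$$\|p_0\|_{\dot\B^{\frac d2-1}_{2,1}}\le C_0D,\qquad \|p_0\|_{\dot\B^{\frac d2-1}_{2,q}}\le\varepsilon,$$
such that for every $\lambda\ge1$ there is $s_0\in\B^{d/2+1}_{2,1}$ with
$$\|s_0\|_{\dot\B^{\frac d2+1}_{2,1}}\le \frac{C_0}D,\qquad \|s_0\|_{\dot\B^0_{2,1}}+\|s_0\|_{\dot\B^{\frac d2}_{2,1}}\le\varepsilon,$$
for which the solution of $(E_\lambda)$ with data $(p_0,0,s_0)$ has a finite lifespan $T^*$. On $[0,T^*)$, this solution is bounded in $C^\alpha$ for all $\alpha\in(0,1)$, and
$$\sup_{t<T^*}\|(U,\nabla p,\dv u)(t)\|_{L^\infty}\le\varepsilon,\qquad\int_0^{T^*}\|\nabla u\|_{L^\infty}\,dt=\infty.$$
\end{Thm}

\begin{Cor}\label{Cor}
Let $d\ge2$ and assume \eqref{eq:norm}.
\begin{enumerate}
\item If $d=2$ then, for all $\lambda>0$, there are data arbitrarily small in $\B^2_{2,1}(\R^2)$ for which $T^*<\infty$.
\item For all $\lambda>0$ and $q>1$, there are data in $\B^{d/2+1}_{2,1}$, arbitrarily small in $\dot\B^{d/2-1}_{2,q}\cap\dot\B^{d/2+1}_{2,1}$, for which $T^*<\infty$.
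\item There is a bounded subset of $\B^{d/2+1}_{2,1}$ that contains, for every $\lambda\ge1$, data for which $T^*<\infty$.
\end{enumerate}
\end{Cor}
\begin{proof}
The support condition on $\widehat p_0$ gives $\|p_0\|_{\frac d2+1}\lesssim\varepsilon$. Hence (2) follows by taking $\varepsilon$ small and $D$ large, and using \eqref{eq:scaling} if $\lambda<1$. Item (1) is the case $d=q=2$ of (2). For (3), take $D=1$.
\end{proof}

Our second result shows that the relation between $p_0$ and $s_0$ in Theorem \ref{Thm:blow} is the right one.

\begin{Thm}\label{Thm:global}
Let $d\ge2$. There exists $c_0>0$, depending only on $d$ and $V$, with the following property for all $\lambda>0$. If $U_0\in\B^{d/2+1}_{2,1}$ and $p_0\in\dot\B^{d/2-1}_{2,1}$ satisfy
\begin{align}
\label{eq:H1}&\|U_0\|_{\dot\B^{\frac d2}_{2,1}}+\lambda^{-1}\|U_0\|_{\dot\B^{\frac d2+1}_{2,1}}\le c_0,\\
\label{eq:H2}&\|p_0\|_{\dot\B^{\frac d2-1}_{2,1}}\,\|s_0\|_{\dot\B^{\frac d2+1}_{2,1}}\le c_0,
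\end{align}
then $T^*=\infty$ and $\nabla u\in L^1(\R^+;L^\infty)$.
\end{Thm}

\begin{Rmq}
Condition \eqref{eq:H1} is the smallness condition of the isentropic theory \cite{CBD1,CBD2}. The data of Theorem \ref{Thm:blow} satisfy it if $\varepsilon$ is small and $\lambda D$ is large, and they satisfy \eqref{eq:H2} with $C_0^2$ in place of $c_0$. So \eqref{eq:H2} is optimal up to the value of the constant. Since $\dot\B^{d/2}_{2,1}\hookrightarrow\dot\B^{d/p}_{p,1}$ for $p\ge2$, the $L^p$ theory of \cite{CBD1,CBD3} does not extend to $(E_\lambda)$ when $d\geq2$.
\end{Rmq}

\begin{Rmq}
In the proof, $D$ is comparable to the distance travelled by the underlying isentropic flow. Blow-up thus becomes possible when this distance is large compared with the inverse of the entropy gradient. Friction slows the motion down but does not shorten it, which explains why $\lambda$ is absent from \eqref{eq:H2}.
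\end{Rmq}

\begin{Rmq}
The function $s_0$ is a limit in $\B^{d/2+1}_{2,1}$ of Schwartz functions, for which the solutions are smooth on a fixed time interval and have unbounded gradients there. We do not claim that $s_0$ itself is smooth. Whether planar data that are small in every Sobolev space can blow up is left open.
\end{Rmq}

\section{A toy model for the cascade}\label{s:toy}

Throughout this section, $T\ge1$ is fixed and $\delta\triangleq d/(d-1)\in(1,2]$. Implicit constants depend only on $d$.

\subsection{The model}

A \emph{state} is an element $\fs=(a_\perp,a_\parallel,g,\beta)$ of the Banach space $\mathcal X\triangleq C([0,T])^3\times\R$. In Section \ref{s:blow}, it will record the horizontal and vertical strain rates, the effective gravity and the initial entropy gradient seen by one particle. The corresponding stretching factors are
$$f(t)\triangleq\exp\int_0^ta_\perp\quad\hbox{and}\quad h(t)\triangleq\exp\int_0^ta_\parallel.$$
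For $\theta>0$, the \emph{response} $R=R_\theta$ is the solution of
\begin{equation}\label{eq:R}
(MR')'+MR'=gh\,(1+\beta R),\qquad R(0)=R'(0)=0,\qquad M\triangleq h^2+\theta^2f^2.
\end{equation}
This is the amplitude equation for a short wave whose initial wave vector has slope $\theta$, in the spirit of \cite{LH}. It is equivalent to
\begin{equation}\label{eq:Rint}
M(t)R'(t)=\int_0^te^{t'-t}\,\bigl(gh(1+\beta R)\bigr)(t')\,dt',\qquad R(0)=0.
\end{equation}
In particular, $R$ is nonnegative and nondecreasing if $g>0$ and $\beta\ge0$.

Fix a smooth function $\chi\ge0$ on $\R^d$ that depends only on $|\xi'|$ and $|\xi_d|$, has integral $(2\pi)^d$, and is supported in $\{1\le|\xi'|\le2,\ |\xi'|\le|\xi_d|\le2|\xi'|\}$. For $\kappa>0$, let $\chi_\kappa(\xi)\triangleq\kappa^{-1}\chi(\xi',\xi_d/\kappa)$ and
$$\langle R\rangle_\kappa(t)\triangleq(2\pi)^{-d}\int R_{|\xi_d|/|\xi'|}(t)\,\chi_\kappa(\xi)\,d\xi.$$
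This is an average of the responses $R_\theta$ over $\theta\in[\kappa,2\kappa]$. The toy model is the following equation in $\mathcal X$:
$$\frac{d\fs}{dm}=\cV_\kappa(\fs)\triangleq\Bigl(\frac{\langle R\rangle_\kappa'}{d-1},\,-\langle R\rangle_\kappa',\,0,\,1\Bigr).\leqno(TM_\kappa)$$
The evolution variable $m$ is not the time. It will measure the total amplitude of the layers added to the initial entropy.

By \eqref{eq:Rint} and Gronwall's lemma, $\cV_\kappa$ is Lipschitz on bounded sets, and it is bounded in terms of $\|(\log f,\log h,g)\|_{L^\infty}$ and $|\beta|$. Along a solution of $(TM_\kappa)$, the function $g$ is unchanged, $\beta$ increases by $m$, and
\begin{equation}\label{eq:flow}
f=f|_{m=0}\,e^{\frac{\sigma^m}{d-1}},\qquad h=h|_{m=0}\,e^{-\sigma^m},\qquad \sigma^m(t)\triangleq\int_0^m\langle R\rangle_\kappa(t)\,dm'.
\end{equation}
If $g>0$ and $\beta\ge0$, then $\sigma^m$ is nonnegative and nondecreasing in $t$. The solution can then be continued as long as $\sigma^m(T)$ is bounded.

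\subsection{Estimates for the response}

Let $g_0\in C^1([0,T])$ satisfy
\begin{equation}\label{eq:g0}
g_0>0\quad\hbox{and}\quad|g_0'|\le g_0/2.
\end{equation}
A real number $\nu\ge1$ and an integer $j_0\ge1$, both depending only on $d$, will be fixed in Lemma \ref{l:resp}. We set
$$\Lambda\triangleq\nu^{1/2}e^{2j_0+4},\qquad J\triangleq\lceil2\log\Lambda\rceil+1,\qquad \kappa_n\triangleq\Lambda e^{-\delta n},\qquad\beta_*\triangleq\frac{\nu e^J}{\int_0^Tg_0}\cdotp$$
Let $\Gamma(t)\triangleq\beta_*\int_t^Tg_0$ and $\ell(t)\triangleq\min(1,T-t)$. The product $\Gamma\ell$ decreases from $\nu e^J$ to $0$. Hence we can define times $0=t_{-J}<t_{-J+1}<\cdots<T$ by
\begin{equation}\label{eq:tj}
\Gamma(t_j)\,\ell(t_j)=\nu e^{-j}.
\end{equation}

\begin{Lemme}\label{l:times}
For $0\le\underline t\le t\le T$ and $-J\le i\le j$, we have
\begin{align}
\label{eq:P1}&\tfrac12g_0(t)\min(1,t-\underline t)\le\int_{\underline t}^te^{t'-t}g_0(t')\,dt'\le2g_0(t)\min(1,t-\underline t),\\
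\label{eq:P2}&\Gamma(t_j)\le e^{(1+i-j)/2}\,\Gamma(t_i),\\
\label{eq:P3}&\beta_*\int_{t_j}^{t_{j+3}}g_0(t)\min(1,t-t_j)\,dt\ge\frac{\nu e^{-j}}{64}\cdotp
\end{align}
\end{Lemme}
\begin{proof}
By \eqref{eq:g0}, $g_0(t')\le e^{|t-t'|/2}g_0(t)$ for all $t,t'$. This gives \eqref{eq:P1}.

Next, we claim that $\Gamma(t_j)/\Gamma(t_i)\le e\,\ell(t_j)/\ell(t_i)$. This is clear if $\ell(t_j)=1$. Otherwise, it follows from
$$\Gamma(t_j)\le e^{1/2}\beta_*g_0(T)\ell(t_j)\quad\hbox{and}\quad\Gamma(t_i)\ge e^{-1/2}\beta_*g_0(T)\ell(t_i).$$
Multiplying the claim by $\Gamma(t_j)/\Gamma(t_i)$ and using \eqref{eq:tj} yields \eqref{eq:P2}.

Finally, let $\bar t\triangleq t_j+\ell(t_j)/16$. Comparing $g_0$ with $g_0(t_j)$ on $[t_j,t_j+\ell(t_j)]$, we get $\Gamma(t_j)-\Gamma(\bar t)\le\frac e{16}\Gamma(t_j)\le\frac14\Gamma(t_j)$. By \eqref{eq:P2}, $\Gamma(t_{j+3})\le\frac12\Gamma(t_j)$. So the interval $[\bar t,t_{j+3}]$ contributes at least $\Gamma(t_j)\ell(t_j)/64$ to \eqref{eq:P3}.
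\end{proof}

The next lemma is the core of the construction. It says that a wave of slope $\kappa_n$ is strongly amplified, and that its growth is essentially over early enough for later waves to benefit from it.

\begin{Lemme}\label{l:resp}
One can choose $\nu$ and $j_0$, depending only on $d$, so that the following holds for all $n\in\mathbb N$. Let $\sigma:[0,T]\to[0,n+1]$ be nondecreasing, with $\sigma(t_j)\ge j-2$ for $-J\le j\le n$. Assume that $\beta\in[\beta_*,2\beta_*]$ and that
\begin{equation}\label{eq:adm}
fe^{-\frac\sigma{d-1}},\quad he^\sigma\quad\hbox{and}\quad g/g_0\quad\hbox{take their values in }\ (1/4,4).
\end{equation}
Then, for all $\theta\in[\kappa_n,2\kappa_n]$,
$$\beta R_\theta(T)\ge e^{4n+2}\quad\hbox{and}\quad R_\theta(t_j)\ge\bigl(1-e^{(n-j)/2}\bigr)R_\theta(T)\quad\hbox{for all }j>n.$$
\end{Lemme}
\begin{proof}
The implicit constants below do not depend on $\nu$ or $j_0$. Set $Y\triangleq1+\beta R_\theta$ and $P\triangleq MY'$. The function $Y$ is nondecreasing, and
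\begin{equation}\label{eq:PY}
P(t)=\int_0^te^{t'-t}(\beta ghY)(t')\,dt',\qquad M\simeq e^{-2\sigma}\bigl(1+\Lambda^2e^{-2\delta(n-\sigma)}\bigr).
\end{equation}

\subsubsection*{Step 1. Amplification}
As $\sigma\le n+1$, we have $\sigma+2\delta(n-\sigma)\ge n-3$. Therefore $h/M\gtrsim\min(e^\sigma,\Lambda^{-2}e^n)$. If $-J\le j\le n-2\log\Lambda$, we deduce that $h/M\gtrsim e^j$ on $[t_j,T]$. Moreover, $h(t')\gtrsim h(t)$ for $t'\le t$. So \eqref{eq:PY} and \eqref{eq:P1} give
$$Y'(t)\gtrsim e^jY(t_j)\,\beta_*g_0(t)\min(1,t-t_j)\quad\hbox{for }t\ge t_j.$$
By \eqref{eq:P3}, this implies $Y(t_{j+3})-Y(t_j)\gtrsim\nu Y(t_j)$. We fix $\nu$ so that $Y(t_{j+3})\ge e^{12}Y(t_j)$. Using this for $j=-J,-J+3,\dots$, we obtain
$$Y(T)\ge e^{4(n+J-2\log\Lambda)}\ge e^{4n+4}.$$
The first inequality of the lemma follows.

\subsubsection*{Step 2. Saturation}
Let $t_*\triangleq t_{n-j_0}$, which is defined since $J\ge j_0$. On $[t_*,T]$, we have $\sigma\ge n-j_0-2$, whence $\Lambda e^{-\delta(n-\sigma)}\ge1$. On that interval, we thus have
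\begin{equation}\label{eq:Mlate}
M\simeq\kappa_n^2e^{\frac{2\sigma}{d-1}}\gtrsim\Lambda^2e^{-2n-2j_0}\quad\hbox{and}\quad h\lesssim e^{j_0-n}.
\end{equation}
Split $P=P_1+P_2$ on $[t_*,T]$, with
$$P_1(t)\triangleq e^{t_*-t}P(t_*)\quad\hbox{and}\quad P_2(t)\triangleq\int_{t_*}^te^{t'-t}(\beta ghY)(t')\,dt'.$$
By \eqref{eq:P1} and \eqref{eq:Mlate}, $P_2/M\lesssim\Lambda^{-2}e^{n+3j_0}\ell(t_*)Y(T)\,\beta_*g_0$. Since $\ell(t_*)=\nu e^{j_0-n}/\Gamma(t_*)$ and $\nu e^{4j_0}\le\Lambda^2$, we get
$$\int_t^T\frac{P_2}M\lesssim\frac{\Gamma(t)}{\Gamma(t_*)}\,Y(T)\quad\hbox{for }t\in[t_*,T].$$

Next, set $w\triangleq P_1/(M\beta_*g_0)$. The function $e^{-t}/g_0(t)$ is decreasing and, by \eqref{eq:Mlate}, $M$ is comparable to a nondecreasing function. Hence $w(t'')\lesssim w(t')$ for $t_*\le t'\le t''$. It follows that the mean value of $w$ on $[t,T]$, for the measure $\beta_*g_0\,dt$, is at most a constant times its mean value on $[t_*,T]$. In other words,
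$$\int_t^T\frac{P_1}M\lesssim\frac{\Gamma(t)}{\Gamma(t_*)}\int_{t_*}^T\frac{P_1}M\le\frac{\Gamma(t)}{\Gamma(t_*)}\,Y(T).$$
We add these two bounds, and use $Y(T)\ge2$ and \eqref{eq:P2}. For $j>n$, we find
$$1-\frac{R_\theta(t_j)}{R_\theta(T)}=\frac{Y(T)-Y(t_j)}{Y(T)-1}\lesssim\frac{\Gamma(t_j)}{\Gamma(t_*)}\le e^{(1-j_0)/2}\,e^{(n-j)/2}.$$
It remains to take $j_0$ large enough.
\end{proof}

\subsection{Unbounded compression for the toy model}

We say that a state has \emph{rank $n$} if $\beta_*\le\beta\le(2-2^{-n})\beta_*$ and if \eqref{eq:adm} holds with $\sigma=\sigma_0+\dots+\sigma_{n-1}$. Here $\sigma=0$ if $n=0$, and the functions $\sigma_i:[0,T]\to[0,1]$ are continuous, nondecreasing, and satisfy
$$\sigma_i(T)=1\quad\hbox{and}\quad\sigma_i(t_j)\ge1-e^{(i-j)/2}\quad\hbox{for all }j>i.$$
A state of rank $n$ has $h(T)\le4e^{-n}$. For fixed $\beta$, having rank $n$ is an open condition on $(a_\perp,a_\parallel,g)$.

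\begin{Prop}\label{p:toy}
Let $\kappa_*\triangleq10(\nu e^J)^{1/2}$.
\begin{enumerate}
\item Consider a state with $\beta=0$ for which $f$, $h$ and $g/g_0$ take their values in $[1/2,2]$. The solution of $(TM_{\kappa_*})$ starting from it exists up to $m=\beta_*$, where it has rank $0$.
\item The solution of $(TM_{\kappa_n})$ starting from a state of rank $n$ reaches a state of rank $n+1$ at some $m_n\le\frac12\beta_*e^{-4n}$.
\end{enumerate}
\end{Prop}
\begin{proof}
In the first case, \eqref{eq:flow} ensures that $h\le2$ and $f\ge1/2$ along the solution. For $m\le\beta_*$ and $\theta\ge\kappa_*$, Relations \eqref{eq:Rint} and \eqref{eq:P1} then give
$$R_\theta'\le32\kappa_*^{-2}g_0(1+\beta_*R_\theta).$$
Hence $\beta_*R_\theta(T)\le e^{0.32}-1<1/2$, so that $\sigma^m\le1/2$ for $m\le\beta_*$. This proves (1).

For (2), note that for $1\le j\le n$,
$$\sum_{i<n}\sigma_i(t_j)\ge\sum_{i=0}^{j-1}\bigl(1-e^{(i-j)/2}\bigr)\ge j-2.$$
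By \eqref{eq:flow}, Lemma \ref{l:resp} therefore applies with $\sigma=\sum_{i<n}\sigma_i+\sigma^m$, as long as $\sigma^m(T)\le1$ and $m\le2^{-n-1}\beta_*$. Its first inequality gives $\d_m\sigma^m(T)\ge e^{4n+2}/(2\beta_*)$. So $\sigma^m(T)$ reaches $1$ at some
$$m_n\le2\beta_*e^{-4n-2}<\tfrac12\beta_*e^{-4n}\le2^{-n-1}\beta_*.$$
Set $\sigma_n\triangleq\sigma^{m_n}$. Averaging the second inequality of the lemma in $\theta$ and integrating in $m$, we get $\sigma_n(t_j)\ge1-e^{(n-j)/2}$ for $j>n$.
\end{proof}

\section{Proof of Theorem \ref{Thm:blow}}\label{s:blow}

Until Subsection \ref{ss:end}, we take $\lambda=1$ and write the system as
$$\d_tU+\sum_jB_j(U)\d_jU+LU=0,\qquad LU\triangleq(0,u,0).$$
It is symmetrized by $S(U)\triangleq\mathrm{diag}(K^{-1},V^{-1}\mathrm{Id},1)$. We set $\|U\|_\Lip\triangleq\sup_{t\le T}\|U(t)\|_{W^{1,\infty}}$.

We call \emph{regular} a solution in $C^\infty([0,T];H^\infty)$ that is invariant under the group $O(d-1)$, acting on $x'$ and $u'$. By uniqueness, this symmetry is inherited from the data. For such a solution, the particle $X(t)$ starting from the origin stays on the vertical axis. Along its path, the symmetry gives
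$$\nabla u=A\triangleq\mathrm{diag}(a_\perp,\dots,a_\perp,a_\parallel),\qquad V_s\nabla p=-g\,e_d,\qquad\nabla s=-\frac\beta h\,e_d,$$
where $\beta\triangleq-\d_ds(0,0)$. This defines a state $\fs(U)=(a_\perp,a_\parallel,g,\beta)$. The matrix $F\triangleq\mathrm{diag}(f,\dots,f,h)$ satisfies $F'=AF$.

The profile of our layers is the real Schwartz function $\psi_\kappa$ defined by
$$\widehat\psi_\kappa(\xi)\triangleq i\,\chi_\kappa(\xi)/\xi_d.$$
It is $O(d-1)$ invariant, $\d_d\psi_\kappa(0)=-1$, and $\psi_\kappa(y)=\kappa^{-1}\psi_1(y',\kappa y_d)$. Its Fourier transform is supported where $|\xi|\simeq1+\kappa$. Hence, for $0\le\gamma\le\frac d2+1$ and $r>0$,
\begin{equation}\label{eq:cost}
\|r\psi_\kappa(\cdot/r)\|_\gamma\le C_d\,r^{\frac d2+1-\gamma}\kappa^{-\frac32}(1+\kappa)^\gamma.
\end{equation}

\subsection{Addition of one layer}

The important point in the next lemma is that the constants do not involve second or higher derivatives of $\bar U$. Only the size of $r$ does.

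\begin{Lemme}\label{l:layer}
Fix $T$ and $\kappa$. There is a nondecreasing function $\Phi$ and, for each $N\ge1$, there are $\mu_N>0$ and $C_N$ with the following property. Let $\bar U$ be a regular solution with $\|\bar U\|_\Lip\le N$, and let $0<\mu\le\mu_N$. For all small enough $r>0$, the data
$$\bar U(0)+\bigl(0,0,\mu r\psi_\kappa(\cdot/r)\bigr)$$
generate a regular solution $U$ on $[0,T]$, and
\begin{align}
\label{eq:La}&\|\fs(U)-\fs(\bar U)-\mu\cV_\kappa(\fs(\bar U))\|_{\mathcal X}\le C_N\mu^2,\\
\label{eq:Lb}&\|U-\bar U\|_\Lip\le\mu\,\Phi(\|\fs(\bar U)\|_{\mathcal X})+C_N\mu^2,\\
\label{eq:Lc}&\|(\nabla(p-\bar p),\dv(u-\bar u))\|_{L^\infty_T(L^\infty)}\le C_N\mu^2,\\
\label{eq:Ld}&\|U-\bar U\|_{L^\infty_T(L^2\cap L^\infty)}\le C_Nr.
\end{align}
\end{Lemme}
\begin{proof}
Below, $X$, $F$, $A$, $g$, $\beta$ and $R_\theta$ refer to $\bar U$. Fix an integer $k>d/2+2$ and measure functions at scale $r\le1$ by the norm
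$$|w|_r\triangleq\sum_{|\alpha|\le k}r^{|\alpha|-1-\frac d2}\|\d^\alpha w\|_{L^2}\simeq\|r^{-1}w(r\,\cdot)\|_{H^k}.$$
By Sobolev embedding,
\begin{equation}\label{eq:sob}
r^{-1}\|w\|_{L^2\cap L^\infty}+\|\nabla w\|_{L^\infty}\lesssim|w|_r.
\end{equation}

\subsubsection*{Step 1. An approximate solution of the linearized system}
For $\xi$ in the support of $\chi_\kappa$, set $\theta\triangleq|\xi_d|/|\xi'|$ and $e(\xi)\triangleq(-\xi_d\xi'/|\xi'|^2,1)$. Then $e\cdot\xi=0$ and $F^2e\cdot e=M$. Define $\zeta(t,y)$ and $\Theta(t,y)$ by
$$\widehat\zeta\triangleq\widehat\psi_\kappa\,R_\theta(t)\,e\quad\hbox{and}\quad\Theta\triangleq\psi_\kappa+\beta\zeta_d.$$
We have $\dv\zeta=0$. The vector
$$gh\,\widehat\Theta\,e_d-\d_t(F^2\d_t\widehat\zeta)-F^2\d_t\widehat\zeta$$
lies in the plane spanned by $e$ and $\xi$, and it is orthogonal to $e$ by \eqref{eq:R}. It is therefore parallel to $\xi$. Consequently, there is a function $\Pi(t,y)$ such that
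\begin{equation}\label{eq:zeta}
\d_t(F^2\d_t\zeta)+F^2\d_t\zeta+V\nabla\Pi=gh\,\Theta\,e_d.
\end{equation}
Here and in the next formula, the coefficients are those of $\bar U$ at $(t,X(t))$. To account for compressibility, we also set
$$\omega\triangleq-K^{-1}\nabla\Delta^{-1}\bigl(F\d_t\zeta\cdot\nabla\bar p+K_s\,\Theta\dv\bar u\bigr).$$
All these profiles have a smooth Fourier transform with compact support away from $0$, so they are Schwartz functions of $y$. Let
$$W_a(t,x)\triangleq\bigl(r^2\Pi,\ rF\d_t\zeta+r^2F\omega,\ r\Theta\bigr)(t,y)\quad\hbox{with}\quad x=X(t)+rF(t)y.$$
We claim that
$$E_r\triangleq\d_tW_a+\sum_j\Bigl(B_j(\bar U)\d_jW_a+(DB_j(\bar U)W_a)\d_j\bar U\Bigr)+LW_a$$
satisfies $\sup_t|E_r|_r=O(r)$, with a constant that may depend on $\bar U$.

Indeed, in the variables $(t,y)$, we have $\nabla_x=r^{-1}F^{-1}\nabla_y$ and
$$\d_t+\bar u\cdot\nabla_x=\d_t+r^{-1}F^{-1}\bigl(\bar u-X'-A(x-X)\bigr)\cdot\nabla_y=\d_t+O(r|y|^2)\cdot\nabla_y.$$
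Any smooth function of $(\bar U,\nabla\bar U)$ equals its value at $X(t)$ up to $O(r|y|)$. The $y$-derivatives of these remainders are $O(r)$ with polynomial growth. Since $\dv_x(rF\d_t\zeta)=0$, the three components of $E_r$ are therefore $r$ times
\begin{align*}
&F\d_t\zeta\cdot\nabla\bar p+K_s\Theta\dv\bar u+K\dv\omega,\\
&\d_t(F\d_t\zeta)+AF\d_t\zeta+F\d_t\zeta+VF^{-1}\nabla\Pi-g\,\Theta\,e_d,\\
&\d_t\Theta-\beta\,\d_t\zeta_d,
\end{align*}
up to terms that are $O(r^2)$ in $H^k_y$. The first and third lines vanish by definition. The second one, multiplied by $F$, is \eqref{eq:zeta}. This proves the claim.

By \eqref{eq:Rint}, the Sobolev norms of $\d_t\zeta$ and $\Theta$ are bounded in terms of $\|\fs(\bar U)\|_{\mathcal X}$, $T$ and $\kappa$ only. So, for a suitable $\Phi$ and for small $r$,
\begin{equation}\label{eq:Wa}
\|W_a\|_\Lip\le\Phi(\|\fs(\bar U)\|_{\mathcal X})\quad\hbox{and}\quad|W_a|_r+r|\nabla W_a|_r\le C_N.
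\end{equation}

\subsubsection*{Step 2. The error estimate}
Let $W\triangleq U-\bar U$, $Z\triangleq W-\mu W_a$ and $b_j\triangleq B_j(U)-B_j(\bar U)$. We have
\begin{multline*}
\d_tZ+\sum_jB_j(U)\d_jZ=-\mu E_r-LZ\\
-\sum_j\Bigl((DB_j(\bar U)Z)\d_j\bar U+\mu\,b_j\d_jW_a+\bigl(b_j-DB_j(\bar U)W\bigr)\d_j\bar U\Bigr).
\end{multline*}
As $\d_t\zeta(0)=0$ and $\Theta(0)=\psi_\kappa$, we have $|Z(0)|_r=O(r)$. We take $r$ so small that
$$r^{|\alpha|-1}\|\d^\alpha\bar U\|_{L^\infty_T(L^\infty)}\le1\quad\hbox{for }\ 2\le|\alpha|\le k+1,$$
and we work on a time interval where $|W|_r\le1$. There, $\|U\|_{W^{1,\infty}}\le C_N$ by \eqref{eq:sob}.

In the variable $x/r$, the product and composition estimates in $H^k$ give $|b_j|_r\le C_N|W|_r$. Together with \eqref{eq:Wa}, they also bound the norm $|\cdot|_r$ of the right-hand side by
$$\mu|E_r|_r+C_N\bigl(|Z|_r+\mu|W|_r+r\bigr).$$
Next, for $|\alpha|\le k$,
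$$r^{|\alpha|-1-\frac d2}\|[\d^\alpha,B_j(U)]\d_jZ\|_{L^2}\le C_N|Z|_r.$$
To see this, write $B_j(U)=B_j(\bar U)+b_j$. For $B_j(\bar U)$, use Leibniz's formula and the choice of $r$. For $b_j$, use \eqref{eq:comH} in the variable $x/r$.

We now perform the energy estimate for $\d^\alpha Z$ with the symmetrizer $S(U)$. Since $|W|_r\le|Z|_r+C_N\mu$, it yields
$$|Z(t)|_r\le C_N\Bigl(\mu^2+\int_0^t|Z|_r\Bigr)+O(r).$$
For small $r$, Gronwall's lemma gives
\begin{equation}\label{eq:Z}
|Z|_r\le C_N\mu^2,\quad\hbox{whence}\quad|W|_r\le C_N\mu.
\end{equation}
If $\mu_N$ is small enough, then $|W|_r\le1/2$. By continuity and \eqref{eq:crit}, $U$ exists on $[0,T]$ and \eqref{eq:Z} holds there.

Now \eqref{eq:Lb} and \eqref{eq:Ld} follow from \eqref{eq:sob}, \eqref{eq:Wa} and \eqref{eq:Z}. So does \eqref{eq:Lc}, because the pressure gradient and the velocity divergence of $W_a$ are $O(r)$.

\subsubsection*{Step 3. The new state}
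Let $\tilde X$ be the trajectory of the origin for $U$. As $\|W\|_{L^\infty}\le C_N\mu r$, we have $|\tilde X-X|\le C_N\mu r$. So the point $\tilde X$ corresponds to $|y|\le C_N\mu$. For small $r$, we deduce that
$$\nabla u(t,\tilde X)=A+\mu\,F\,\nabla\d_t\zeta(t,0)\,F^{-1}+O_N(\mu^2),$$
and, by \eqref{eq:Lc} and \eqref{eq:Ld}, that $g$ changes by $O_N(\mu^2)$. The number $\beta$ increases by exactly $\mu$. Finally, the symmetries of $\chi_\kappa$ give
$$\nabla\zeta(t,0)=-(2\pi)^{-d}\int\frac{e\otimes\xi}{\xi_d}\,R_\theta\,\chi_\kappa\,d\xi=\langle R\rangle_\kappa\,\mathrm{diag}\Bigl(\frac1{d-1},\dots,\frac1{d-1},-1\Bigr).$$
This matrix commutes with $F$, which proves \eqref{eq:La}.
\end{proof}

\subsection{Approximation of the toy model}

\begin{Prop}\label{p:follow}
Let $\bar U$ be a regular solution. Assume that the solution $\fs(m)$ of $(TM_\kappa)$ starting from $\fs(\bar U)$ exists on $[0,m_*]$. For all $\eta>0$ and $\alpha\in(0,1)$, there is a regular solution $U$ with data $\bar U(0)+(0,0,\varsigma)$ such that
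\begin{align*}
&\|\fs(U)-\fs(m_*)\|_{\mathcal X}\le\eta,\quad\hbox{the last components being equal,}\\
&\|\varsigma\|_{\frac d2+1}\le C_d\,m_*\kappa^{-\frac32}(1+\kappa)^{\frac d2+1},\qquad\|\varsigma\|_0+\|\varsigma\|_{\frac d2}\le\eta,\\
&\|U-\bar U\|_{L^\infty_T(L^2\cap C^\alpha)}+\|(\nabla(p-\bar p),\dv(u-\bar u))\|_{L^\infty_T(L^\infty)}\le\eta.
\end{align*}
\end{Prop}
\begin{proof}
Set $\varrho\triangleq1+\sup_m\|\fs(m)\|_{\mathcal X}$ and $N\triangleq\|\bar U\|_\Lip+m_*\Phi(\varrho)+1$. Let $\mu\triangleq m_*/I$, with $I$ a large integer. Starting from $U_{(0)}=\bar U$, we apply Lemma \ref{l:layer} $I$ times, with scales $r_1,\dots,r_I$ chosen one after the other.

By \eqref{eq:La}, the states $\fs(U_{(i)})$ obey Euler's scheme for $(TM_\kappa)$, with local error $C_N\mu^2$. Since $\cV_\kappa$ is Lipschitz on bounded sets, an induction using \eqref{eq:Lb} shows that, if $I$ is large enough,
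$$\|\fs(U_{(i)})-\fs(i\mu)\|_{\mathcal X}\le C\mu\le1\quad\hbox{and}\quad\|U_{(i)}\|_\Lip\le\|\bar U\|_\Lip+i\mu\Phi(\varrho)+iC_N\mu^2\le N$$
for all $i\le I$, with $C$ independent of $I$. In particular, the lemma does apply at each step.

Take $U=U_{(I)}$, so that $\varsigma=\mu\sum_ir_i\psi_\kappa(\cdot/r_i)$. The errors in \eqref{eq:Lc} add up to $C_Nm_*\mu$, which is small for large $I$. The other bounds follow, for small enough $r_i$, from \eqref{eq:cost}, \eqref{eq:Ld} and interpolation between $L^\infty$ and $W^{1,\infty}$.
\end{proof}

\subsection{Blow-up near an isentropic flow}

\begin{Prop}\label{p:blow}
Let $T\ge1$ and let $g_0$ satisfy \eqref{eq:g0}. Let $\bar U=(\bar p,\bar u,0)$ be a regular solution on $[0,T]$ for which $f$, $h$ and $g/g_0$ take their values in $[1/2,2]$. For all $\eta>0$, there is $s_0\in\B^{d/2+1}_{2,1}$ with
$$\|s_0\|_{\frac d2+1}\le C_d\Bigl(\int_0^Tg_0\Bigr)^{-1}\quad\hbox{and}\quad\|s_0\|_0+\|s_0\|_{\frac d2}\le\eta,$$
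such that the maximal solution $U$ with data $(\bar p(0),\bar u(0),s_0)$ has $T^*\le T$. On $[0,T^*)$, it is bounded in $C^\alpha$ for all $\alpha<1$, and
$$\|(U-\bar U,\nabla(p-\bar p),\dv(u-\bar u))\|_{L^\infty}\le\eta.$$
Moreover, $\int_0^{T^*}\|\nabla u\|_{L^\infty}\,dt=\infty$.
\end{Prop}
\begin{proof}\mbox{}

\subsubsection*{First step. Construction of approximate solutions}
We combine Propositions \ref{p:toy} and \ref{p:follow}. Recall that the rank is an open condition for fixed $\beta$. We first obtain a regular solution $U^0$ whose state has rank $0$, using the tolerance $\eta_{-1}\triangleq\eta/2$.

Suppose that $U^n$ has been constructed, with a state of rank $n$. Choose $\varrho_n>0$ and $\eta_n>0$ such that
\begin{equation}\label{eq:etan}
\varrho_n\|\nabla^2u^n\|_{L^\infty_T(L^\infty)}\le1\quad\hbox{and}\quad\eta_n\le\min\bigl(\eta_{n-1},\,\varrho_n,\,e^{-n(1+\|U^n\|_\Lip)}\bigr).
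\end{equation}
Apply Proposition \ref{p:follow} with $\kappa_n$, $m_n$, the exponent $\alpha=1-2^{-n-1}$ and a small enough tolerance, at most $2^{-n-1}\eta_n$. This gives a regular solution $U^{n+1}$ whose state has rank $n+1$.

\subsubsection*{Second step. Convergence}
We have $\kappa_n\le\Lambda$ and $\kappa_n^{-3/2}\le e^{3n}$, and $\Lambda$ and $\kappa_*$ depend only on $d$. So the initial entropies converge in $\dot\B^0_{2,1}\cap\dot\B^{d/2+1}_{2,1}$ to some $s_0$, with
$$\|s_0\|_{\frac d2+1}\lesssim\beta_*+\sum_{n\ge0}\beta_*e^{-4n}e^{3n}\lesssim\beta_*\lesssim\Bigl(\int_0^Tg_0\Bigr)^{-1}$$
and $\|s_0\|_0+\|s_0\|_{\frac d2}\le\eta$. The sequence $(U^n)$ converges in $L^\infty_T(L^2\cap C^\alpha)$, for all $\alpha<1$, to some $U^\infty$. This limit satisfies on $[0,T]$ the uniform bounds claimed for $U$, and
\begin{equation}\label{eq:close}
\|U^\infty-U^n\|_{L^\infty_T(L^2\cap L^\infty)}\le\eta_n.
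\end{equation}

Let $U$ be the maximal solution, and let $T'\le T$ with $T'<T^*$. We have
$$\Bigl(\d_t+\sum_jB_j(U)\d_j+L\Bigr)(U-U^n)=-\sum_j\bigl(B_j(U)-B_j(U^n)\bigr)\d_jU^n.$$
The energy estimate with the symmetrizer $S(U)$ gives
$$\|U-U^n\|_{L^\infty_{T'}(L^2)}\le Ce^{C(1+\|U^n\|_\Lip)}\eta_n,$$
where $C$ depends on $U$ and $T'$ but not on $n$. By \eqref{eq:etan}, the right-hand side tends to $0$. Hence $U=U^\infty$ on $[0,T']$.

\subsubsection*{Last step. Blow-up}
Suppose that $T^*>T$. Compare $\d_du^n_d$ with its difference quotient of step $\varrho_n$, and use \eqref{eq:etan} and \eqref{eq:close}. We get
$$\|\d_du_d^n(t)\|_{L^\infty}\le\|\nabla u(t)\|_{L^\infty}+3\quad\hbox{on }[0,T].$$
On the other hand, the state of $U^n$ has rank $n$, so that
$$\int_0^T\|\d_du^n_d\|_{L^\infty}\,dt\ge-\log h(T)\ge n-\log4.$$
This is a contradiction for large $n$. Hence $T^*\le T$.

Finally, $\nabla p$ is bounded and $\|\nabla s(t)\|_{L^\infty}\le\|\nabla s_0\|_{L^\infty}\exp\int_0^t\|\nabla u\|_{L^\infty}$. So \eqref{eq:crit} forces $\int_0^{T^*}\|\nabla u\|_{L^\infty}\,dt=\infty$.
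\end{proof}

\subsection{The isentropic flow, and end of the proof}\label{ss:end}

It remains to find an isentropic flow with a small initial pressure for which $\int g_0$ is large.

\subsubsection*{The initial pressure}
For $I\ge1$, set
$$\varphi(x)\triangleq\frac DI\sum_{i=1}^I2^{-i}\psi_1(2^{-i}x)\quad\hbox{and}\quad G(\tau)\triangleq-\d_d\,e^{\tau\Delta}\varphi(0).$$
The Fourier supports of the terms of $\varphi$ lie in dyadic annuli with bounded overlap. Therefore
$$\|\varphi\|_{\frac d2-1}\lesssim D\quad\hbox{and}\quad\|\varphi\|_{\dot\B^{\frac d2-1}_{2,q}}\lesssim DI^{\frac1q-1}.$$
We fix $I$ so that the second norm is at most $\varepsilon$. Since $\chi\ge0$, and $|\xi|^2\le20$ on its support, we have
$$G>0\quad\hbox{and}\quad\int_0^\infty G=D(2\pi)^{-d}\int\frac{\chi(\xi)}{|\xi|^2}\,d\xi\ge\frac D{20}\cdotp$$
We fix $T_0\ge1$ such that $\int_0^{T_0}G\ge D/40$. We then take
$$p_0(x)\triangleq\eta\,\varphi(\eta x),$$
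where $\eta$ is a small power of $2$. The two norms above are unchanged, and $\widehat p_0$ is supported in the unit ball. In what follows, the constants depend on $\varphi$, $T_0$ and $V$, but not on $\eta$ or on $\lambda\ge1$.

\subsubsection*{The diffusive limit}
Let $\epsilon\triangleq\eta/\lambda\le\eta$. In view of \eqref{eq:scaling}, we solve $(E_1)$ with data $(\eta\varphi(\epsilon x),0,0)$. We write the solution as
$$\bar p=\eta P(\epsilon^2t,\epsilon x),\qquad\bar u=\eta\epsilon\,v(\epsilon^2t,\epsilon x),\qquad\bar s=0.$$
With $\tau=\epsilon^2t$, and with $K$ and $V$ evaluated at $(\eta P,0)$, the system becomes
\begin{equation}\label{eq:Pv}
\left\{\begin{aligned}
&\d_\tau P+\eta\,v\cdot\nabla P+K\dv v=0,\\
&\epsilon^2(\d_\tau v+\eta\,v\cdot\nabla v)+V\nabla P+v=0,
\end{aligned}\right.\qquad(P,v)|_{\tau=0}=(\varphi,0).
\end{equation}
Fix $k>d/2+5$ and let
$$\mathcal E\triangleq\sum_{|\alpha|\le k}\int\bigl(K^{-1}|\d^\alpha P|^2+\epsilon^2V^{-1}|\d^\alpha v|^2\bigr).$$
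In the derivative of $\mathcal E$, the terms $\d^\alpha P\dv\d^\alpha v$ and $\d^\alpha v\cdot\nabla\d^\alpha P$ cancel after integration. The material derivatives of $K$ and $V$ are $O(\eta|\dv v|)$. Bounding the commutators by \eqref{eq:comH}, we find that, as long as $\eta^2\mathcal E\le1$,
$$\mathcal E'+c\|v\|_{H^k}^2\le C\eta\|v\|_{H^k}\mathcal E\le\frac c2\|v\|_{H^k}^2+C'\eta^2\mathcal E^2.$$
For small $\eta$, the solution thus exists on $[0,T_0]$, and
\begin{equation}\label{eq:unif}
\|(P,\epsilon v)\|_{L^\infty_{T_0}(H^k)}+\|v\|_{L^2_{T_0}(H^k)}\le C.
\end{equation}
By \eqref{eq:Pv} and \eqref{eq:unif}, both $\d_\tau P+\dv v$ and $\epsilon^2\d_\tau v+\nabla P+v$ are $O(\eta)$ in $L^2_{T_0}(H^{k-1})$. Consequently,
$$(\d_\tau-\Delta)(P-\epsilon^2\dv v)=O(\eta)\quad\hbox{in }L^2_{T_0}(H^{k-3}).$$
It follows that $P=e^{\tau\Delta}\varphi+O(\eta)$ in $L^\infty_{T_0}(W^{2,\infty})$.

\subsubsection*{Conclusion}
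Let $T\triangleq T_0/\epsilon^2$ and $g_0(t)\triangleq\eta\epsilon\,G(\epsilon^2t)$. The solution $\bar U$ is regular on $[0,T]$. By \eqref{eq:unif}, the quantities $\epsilon X(t)$, $\log f$ and $\log h$ are $O(\eta)$. By \eqref{eq:norm} and the expansion of $P$,
$$g(t)=\eta\epsilon\bigl(G(\epsilon^2t)+O(\eta)\bigr).$$
Since $G$ is smooth and positive on $[0,T_0]$, all the hypotheses of Proposition \ref{p:blow} hold if $\eta$ is small enough, uniformly in $\lambda\ge1$. Moreover,
$$\int_0^Tg_0=\frac\eta\epsilon\int_0^{T_0}G\ge\frac{\lambda D}{40}\cdotp$$
Proposition \ref{p:blow} provides an initial entropy $\tilde s_0$ that leads to blow-up for $(E_1)$, with $\|\tilde s_0\|_{\frac d2+1}\le C_d/(\lambda D)$.

We scale back by \eqref{eq:scaling}. The initial pressure becomes $p_0$, and $s_0\triangleq\tilde s_0(\lambda\,\cdot)$ satisfies $\|s_0\|_{\frac d2+1}\le C_0/D$. By \eqref{eq:unif}, the rescaled isentropic flow is $O(\eta)$ in $W^{1,\infty}$, uniformly in $\lambda$. The remaining bounds of Theorem \ref{Thm:blow} therefore hold if $\eta$ is small, and if the tolerance in Proposition \ref{p:blow} is small in terms of $\varepsilon$ and $\lambda$. \qed

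\section{Proof of Theorem \ref{Thm:global}}\label{s:global}

We use the hybrid method of \cite{CBD1,CBD2,BCT}. The new point is to estimate the low frequencies at two levels of regularity, only one of which is small. By \eqref{eq:scaling}, we may take $\lambda=1$. As before, $K(0,0)=V(0,0)=1$.

Let $J_0$ be a negative integer to be fixed below. The superscripts $\ell$ and $h$ restrict norms and functions to the blocks $j\le J_0$ and $j>J_0$, respectively. For $T<T^*$, we denote by $\|z\|_{L^\varrho(\gamma)}$ the norm of $L^\varrho(0,T;\dot\B^\gamma_{2,1})$, and we set
\begin{align*}
\cL_\gamma&\triangleq\|p\|^\ell_{L^\infty(\gamma)}+\|p\|^\ell_{L^1(\gamma+2)}+\|u\|^\ell_{L^\infty(\gamma+1)}+\|u\|^\ell_{L^1(\gamma+1)},\\
\cH&\triangleq\|(p,u)\|^h_{L^\infty(\frac d2+1)}+\|(p,u)\|^h_{L^1(\frac d2+1)},\\
X&\triangleq\cL_{\frac d2}+\cH+\|u\|_{L^2(\frac d2)},\qquad Y\triangleq\cL_{\frac d2-1}+\cH.
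\end{align*}
These quantities are finite, since $\d_tp\in L^\infty(0,T;\dot\B^{d/2-1}_{2,1})$ by the equation. By interpolation, $X\lesssim Y$ and
\begin{align*}
&\|p\|_{L^\infty(\frac d2)}+\|(p,u)\|_{L^\infty(\frac d2+1)}+\|(p,u)\|_{L^2(\frac d2+1)}+\|u\|_{L^1(\frac d2+1)}\lesssim\cL_{\frac d2}+\cH,\\
&\|u\|_{L^1(\frac d2)}+\|p\|_{L^1(\frac d2+1)}\lesssim Y.
\end{align*}

Assume that $X\le\delta_0$, where $c_0\le\delta_0\ll1$, and set $\Sigma\triangleq\|s_0\|_{\frac d2+1}$. The transport equation and \eqref{eq:com} give $\|s\|_{L^\infty(\gamma)}\lesssim\|s_0\|_\gamma$ for $\gamma=\frac d2$ and $\gamma=\frac d2+1$. By \eqref{eq:comp}, we thus have
$$\|(K-1,V-1)\|_{\frac d2}\lesssim\delta_0\quad\hbox{and}\quad\|(K-1,V-1)\|_{\frac d2+1}\lesssim\|p\|_{\frac d2+1}+\Sigma.$$

\subsection{Low frequencies}

Write $\d_tp+\dv u=F_1$ and $\d_tu+u+\nabla p=F_2$, with
$$F_1\triangleq-u\cdot\nabla p-(K-1)\dv u\quad\hbox{and}\quad F_2\triangleq-u\cdot\nabla u-(V-1)\nabla p.$$
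The unknown $w\triangleq p-\dv u$ satisfies
$$\d_tw-\Delta w=\Delta\dv u+F_1-\dv F_2\quad\hbox{and}\quad\d_tu+u=-\nabla w-\nabla\dv u+F_2.$$
Apply $\ddj$ and estimate $\ddj w$ and $2^j\ddj u$ in $L^2$. Add a small multiple of the second estimate to the first one. If $J_0$ is negative enough, the linear terms on the right are absorbed for $j\le J_0$. After summation, we get
$$\cL_\gamma\lesssim\|p_0\|^\ell_\gamma+\|u_0\|^\ell_{\gamma+1}+\|F_1\|^\ell_{L^1(\gamma)}+\|F_2\|^\ell_{L^1(\gamma+1)}.$$

For $\gamma=\frac d2-1$, the product law \eqref{eq:prod1} gives $\|F_1\|_{L^1(\frac d2-1)}+\|F_2\|_{L^1(\frac d2)}\lesssim\delta_0Y$. Hence
\begin{equation}\label{eq:low1}
\cL_{\frac d2-1}\lesssim\|p_0\|_{\frac d2-1}+c_0+\delta_0Y.
\end{equation}
For $\gamma=\frac d2$, the same law bounds $F_1$, $u\cdot\nabla u$ and $(V-1)\nabla p^h$ by $C\delta_0X$ in $L^1(\frac d2)$. For the remaining part of $F_2$, we use \eqref{eq:prod2}:
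$$\|(V-1)\nabla p^\ell\|_{\frac d2+1}\lesssim\delta_0\|p\|^\ell_{\frac d2+2}+\bigl(\|p\|_{\frac d2+1}+\Sigma\bigr)\|p\|_{\frac d2+1}.$$
Therefore
\begin{equation}\label{eq:low2}
\cL_{\frac d2}\lesssim c_0+\delta_0X+\Sigma Y.
\end{equation}
Finally, Duhamel's formula for $\d_tu+u=F_2-\nabla p$ gives
\begin{equation}\label{eq:low3}
\|u\|_{L^2(\frac d2)}\lesssim c_0+\cL_{\frac d2}+\cH+\delta_0X.
\end{equation}

\subsection{High frequencies}

With $D_t\triangleq\d_t+u\cdot\nabla$, the blocks $(p_j,u_j)\triangleq\ddj(p,u)$ satisfy
$$D_tp_j+K\dv u_j=R_j^1\quad\hbox{and}\quad D_tu_j+V\nabla p_j+u_j=R_j^2.$$
The right-hand sides are commutators and, by \eqref{eq:com},
$$\sum_j2^{j(\frac d2+1)}\|(R_j^1,R_j^2)\|_{L^2}\lesssim\bigl(\|(p,u)\|_{\frac d2+1}+\Sigma\bigr)\|(p,u)\|_{\frac d2+1}.$$
For $j>J_0$ and a small fixed $\eta>0$, consider
$$\mathcal N_j^2\triangleq\int\bigl(K^{-1}p_j^2+V^{-1}|u_j|^2\bigr)+\eta\,2^{-2j}\int u_j\cdot\nabla p_j\simeq\|(p_j,u_j)\|_{L^2}^2.$$
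Note that $D_tK$ and $D_tV$ are $O(|\dv u|)$. Up to terms involving $\nabla u$ or $R_j^1,R_j^2$, the derivative of $\mathcal N_j^2$ is
$$-2\int V^{-1}|u_j|^2+\eta\,2^{-2j}\int\bigl(K(\dv u_j)^2-V|\nabla p_j|^2-u_j\cdot\nabla p_j\bigr).$$
If $\eta$ is small enough, we deduce that
$$\frac d{dt}\mathcal N_j^2+c\,\mathcal N_j^2\lesssim\bigl(\|\nabla u\|_{L^\infty}\mathcal N_j+\|(R^1_j,R^2_j)\|_{L^2}\bigr)\mathcal N_j.$$
Integrating (see \cite[Lemma A.1]{CBD1}) and summing over $j>J_0$ gives
\begin{equation}\label{eq:high}
\cH\lesssim c_0+\delta_0X+\Sigma Y.
\end{equation}

\subsection{Closing the estimates}

Recall that $X\lesssim Y$ and $\Sigma\le\delta_0$. If $\delta_0$ is small enough, \eqref{eq:low1} and \eqref{eq:high} give $Y\lesssim\|p_0\|_{\frac d2-1}+c_0$. Then \eqref{eq:low2}, \eqref{eq:low3}, \eqref{eq:high} and \eqref{eq:H2} give
$$X\lesssim c_0+\Sigma\|p_0\|_{\frac d2-1}\lesssim c_0.$$
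Choose $c_0\ll\delta_0$. By continuity, this bound holds for all $T<T^*$. So $\nabla U$ is bounded on $[0,T^*)$, and $T^*=\infty$ by \eqref{eq:crit}. The bound on $X$ also gives $\nabla u\in L^1(\R^+;L^\infty)$. \qed

\appendix
\section{}

We list the classical estimates used above. See \cite[Chap.~2]{BCD} and \cite{RS} for the first four, and \cite{Majda} for the last one. We have $\dot\B^{d/2}_{2,1}\hookrightarrow L^\infty$ and
\begin{align}
\label{eq:prod1}&\|ab\|_\gamma\lesssim\|a\|_{\frac d2}\|b\|_\gamma&&\hbox{if }-\tfrac d2<\gamma\le\tfrac d2,\\
\label{eq:prod2}&\|ab\|_\gamma\lesssim\|a\|_{L^\infty}\|b\|_\gamma+\|a\|_\gamma\|b\|_{L^\infty}&&\hbox{if }\gamma>0,\\
\label{eq:com}&\sum_j2^{j\gamma}\|[a,\ddj]\nabla b\|_{L^2}\lesssim\|\nabla a\|_{\frac d2}\|b\|_\gamma&&\hbox{if }-\tfrac d2<\gamma\le\tfrac d2+1.
\end{align}
If $H$ is smooth with $H(0)=0$, if $z\in L^2\cap L^\infty$ is vector valued and if $\gamma>0$, then
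\begin{equation}\label{eq:comp}
\|H(z)\|_\gamma\le C(H,\|z\|_{L^\infty})\,\|z\|_\gamma.
\end{equation}
The same estimate holds in $H^k$. Finally, if $k>d/2+1$ and $|\alpha|\le k$, then
\begin{equation}\label{eq:comH}
\|[\d^\alpha,a]\nabla b\|_{L^2}\lesssim\|\nabla a\|_{H^{k-1}}\|b\|_{H^k}.
\end{equation}

\end{document}
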